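\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\G}{{\rm G}}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[A reverse Feynman inequality]{Self-attracting paths beyond mean field:\\ a reverse Feynman inequality\\ and the polaron at all couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract:}
Large deviations of occupation measures describe the polaron at infinitely strong coupling. At finite coupling the standard tool is Feynman's variational principle over Gaussian trial measures, which bounds the logarithm of the partition function from below. We prove the reverse inequality, at the price of multiplying the coupling by an explicit constant. It holds for every centered Gaussian process with independent, identically distributed coordinates and every attractive Coulomb or Riesz pair interaction, and it needs neither a Markov property nor a limit. For the Coulomb potential the constant is below $2.41$ in dimension three and is $1+O(\log d/d)$ in dimension $d$. It follows that the best Gaussian trial measure gives the ground state energy of the Fr\"ohlich polaron with relative error $O(\log d/d)$, uniformly in the coupling. As $d\to\infty$ it also gives the effective mass and the mean square displacement, at all but countably many couplings, and the mass in the limit of strong coupling. The main idea is to expand the partition function in random springs and to let the dimension grow continuously while the springs are inserted.}
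\end{quote}

\section{Introduction and main results}

\noindent A Brownian path attracted to its own past by a Coulomb potential is the probabilistic form of Fr\"ohlich's polaron. If the memory of the interaction is long, the model is close to one of mean-field type, and large deviation theory describes it in detail \cite{DV83,MV16,KM17,BKM17}. This is the limit of strong coupling. In real crystals the coupling is of order one, and for that range physicists have relied since 1955 on Feynman's method \cite{F55}: replace the path measure by a Gaussian one and apply Jensen's inequality. The method is very accurate in practice, but it gives a one-sided bound on the energy and no bound on the effective mass. In this paper we prove the other side of Feynman's inequality, and we use it to solve the polaron problem in the limit of high dimension, from weak to strong coupling.

Section~\ref{s:model} introduces the measures and Section~\ref{s:earlier} describes earlier work. The results are stated in Section~\ref{s:results}. Section~\ref{s:review} recalls the representation of Mukherjee and Varadhan on which the proofs are built.

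\subsection{The path measures and Feynman's principle}\label{s:model}

Fix a dimension $d$ and an exponent $\gamma\in(0,d)$. Let $W$ be a Brownian motion in $\R^d$ and put
$$
V_d(x)=|x|^{-\gamma}\big/\,\E|W_1|^{-\gamma},\qquad\text{so that}\qquad \E V_d(\sqrt R\,W_1)=R^{-\gamma/2}.
$$
Under $\P$, let $X=(X^1,\dots,X^d)$ consist of independent isonormal Gaussian processes on a real separable Hilbert space $\mathfrak H$. Let $(\mathcal E,a)$ be a $\sigma$-finite measure space and let $e\mapsto\ell_e\in\mathfrak H\setminus\{0\}$ be measurable. The energy, the partition function and the free energy per coordinate are
\begin{equation}\label{H}
H=\int_{\mathcal E}V_d\big(X(\ell_e)\big)\,a(\d e),\qquad Z=\E\big[\e^{dH}\big],\qquad f_d(a)=\frac1d\log Z .
\end{equation}
We assume $0<\E H<\infty$. If $Z<\infty$, the transformed measure is $\d\widehat\P=Z^{-1}\e^{dH}\d\P$. Taking increments for the $X(\ell_e)$, we obtain any centered Gaussian process or field with i.i.d.\ coordinates, with any nonnegative weight on pairs of times.

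Let $\mathcal C$ be the set of operators $C=(I+A)^{-1}$ with $A\ge0$ of trace class. Under the Gaussian measure $\P_C$ the coordinates of $X$ are independent with covariance $C$. The mean of $H$ under $\P_C$ is $\Phi(C)$, and the relative entropy of $\P_C$ with respect to $\P$ is $d\,h(C)$, where
$$
\Phi(C)=\int\langle\ell_e,C\ell_e\rangle^{-\gamma/2}\,a(\d e),\qquad h(C)=\tfrac12\Tr\big(C-I-\log C\big).
$$
Jensen's inequality gives \emph{Feynman's inequality}
\begin{equation}\label{Feyn}
f_d(a)\ \ge\ g(a):=\sup_{C\in\mathcal C}\big\{\Phi(C)-h(C)\big\}.
\end{equation}
The right-hand side does not depend on $d$.

Our main example has $\gamma=1$, $d\ge2$, $\mathfrak H=L^2[0,T]$, $\mathcal E=\Delta_T=\{0\le s<t\le T\}$ and $\ell_{s,t}=\1_{[s,t]}$, so that $X(\ell_{s,t})=W_t-W_s$. If $a$ is a multiple of $T^{-1}\d s\,\d t$, then $\widehat\P$ is the mean-field measure of \cite{KM17}. The \emph{polaron measure} with coupling $\alpha>0$ is obtained for
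$$
a_{\alpha,T}(\d s\,\d t)=\alpha\,\e^{-(t-s)}\,\d s\,\d t .
$$
Its free energy $\varphi_d(\alpha)=\lim_{T\to\infty}T^{-1}f_d(a_{\alpha,T})$ exists by superadditivity. The ground state energy of the $d$-dimensional Fr\"ohlich Hamiltonian is $E_d=-d\varphi_d(\alpha)$, see \cite{F55,PWD86}. Fr\"ohlich's own coupling constant is $\alpha_{\rm Fr}=3\sqrt\pi\,\alpha$ for $d=3$ and $\alpha_{\rm Fr}=4\alpha/\sqrt\pi$ for $d=2$. We also put
$$
m_{d,T}(\alpha)=dT\big/\,\widehat\E|W_T|^2,
$$
and write $m_d(\alpha)$ for any limit point as $T\to\infty$. This is the path-measure definition of the \emph{effective mass}. For the existence of the limit and its agreement with the spectral definition, see \cite{S87,MV20,DS20,P26}; we use neither fact.

For the polaron, the natural trial measures have stationary increments. Such a measure is given by an even function $C\colon\R\to(0,1]$, the spectral density of the velocity. Its mean square displacement and entropy rate per coordinate are
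$$
R_C(t)=\frac1{2\pi}\int_\R\chi_t(\omega)C(\omega)\,\d\omega,\qquad \bar h(C)=\frac1{4\pi}\int_\R\big(C-1-\log C\big)\,\d\omega,
$$
where $\chi_t(\omega)=2(1-\cos\omega t)/\omega^2$. The best Gaussian value of the free energy is
\begin{equation}\label{phiG}
\varphi_\G(\alpha)=\sup_C\Big\{\alpha\int_0^\infty\e^{-t}R_C(t)^{-1/2}\,\d t-\bar h(C)\Big\}.
\end{equation}
Lemma~\ref{l:max} shows that the maximizer $C_\alpha$ exists, and that it is unique for $\alpha$ outside an at most countable set $\mathcal N$. With $R_\alpha=R_{C_\alpha}$, the Gaussian prediction for the mass is
\begin{equation}\label{mG}
m_\G(\alpha)=1+\alpha\int_0^\infty t^2\e^{-t}R_\alpha(t)^{-3/2}\,\d t .
\end{equation}

\subsection{Earlier results}\label{s:earlier}

Feynman \cite{F55} used a two-parameter family in \eqref{phiG}. The full problem is due to Adamowski, Gerlach and Leschke \cite{AGL80} and Saitoh \cite{Sa80}, and its numerical solution \cite{RS01} improves only slightly on Feynman's. For $d=3$ the resulting energy agrees with simulations to a few percent \cite{MPSS00}. A bound in the opposite direction for all couplings was first proved by Lieb and Yamazaki \cite{LY58}. It is off by a factor $\pi$ at strong coupling. Lieb and Thomas \cite{LT97} gave a bound that is asymptotically sharp there. Neither bound involves \eqref{phiG}.

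Strong coupling in $d=3$ is now well understood. Donsker and Varadhan \cite{DV83} proved Pekar's formula for the energy, and Brooks and Seiringer \cite{BS23} obtained the next term. The mean-field path measure was analyzed in \cite{MV16,KM17,BKM17}, and the polaron measure in \cite{MV20,MV20b}. After the work of Betz and Polzer \cite{BP23} and Sellke \cite{Se24}, the bound $m_3(\alpha)\ge c\alpha^4$ was proved in \cite{BMSV23}, and Brooks \cite{B24} proved the Landau--Pekar formula. These results identify the energy and the mass only as $\alpha\to\infty$.

Peeters, Wu and Devreese \cite{PWD86} observed that Feynman's energy obeys a scaling relation between dimensions, which the true energy violates slightly. In our normalization this is the fact that $g$ does not depend on $d$. Formal expansions of the polaron in $1/d$ appear in \cite{Sm91}. The expectation that Gaussian approximations become exact for many components is standard in physics \cite{MP91}, and for lattice spin systems it goes back, as a theorem, to \cite{KT71}. In our setting the potential is singular, and the error must be controlled uniformly in the volume and the coupling.

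For Gaussian processes without the Markov property, large deviations of singular additive functionals have been obtained under self-similarity, for instance in \cite{CLRS11}. We know of no earlier converse to \eqref{Feyn}.

\subsection{Our results: the reverse inequality and the polaron in high dimension}\label{s:results}

For real $k\in(\gamma,d]$ put
\begin{equation}\label{kappa}
c(k)=\Big(\frac k2\Big)^{\gamma/2}\frac{\Gamma(\frac{k-\gamma}2)}{\Gamma(\frac k2)},\qquad q(k)=\frac{c(k)}{c(d)},\qquad \kappa=\kappa_{d,\gamma}=d\,\Big(\int_\gamma^d\frac{\d k}{q(k)}\Big)^{-1}.
\end{equation}
Our first main result is the following.

\begin{theorem}\label{t:reverse}
For every choice of $\mathfrak H$, $(\ell_e)$ and $a$,
\begin{equation}\label{reverse}
g(a)\ \le\ f_d(a)\ \le\ \frac{d-\gamma}{d}\,g(\kappa a).
\end{equation}
For fixed $\gamma$ we have $\kappa_{d,\gamma}=1+O(\log d/d)$. Moreover $\kappa_{3,1}<2.41$.
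\end{theorem}

The constant depends on nothing but $d$ and $\gamma$. In particular \eqref{reverse} holds for the mean-field polaron at every finite time, for any memory kernel, for any number of mutually attracting paths, and for Gaussian surfaces. It also decides when such a model exists.

\begin{cor}\label{c:int}
$\E[\e^{\lambda H}]<\infty$ for some $\lambda>0$ if and only if $\sup_{C\in\mathcal C}\Phi(C)/(1+h(C))<\infty$.
\end{cor}

Indeed, the second condition says that $g(\lambda a)<\infty$ for some $\lambda>0$. The same method gives two-sided bounds for all moments, which remain informative when $Z=\infty$. Put $M(p)=\sup_{C\in\mathcal C}\Phi(C)\,\e^{-h(C)/p}$.

\begin{theorem}\label{t:moments}
For every integer $n\ge1$,
$$
c_-\,M\Big(\frac nd\Big)\ \le\ \big(\E H^n\big)^{1/n}\ \le\ c_+\,M\Big(\frac n{d-\gamma}\Big),
$$
where $\log c_-=\E\log V_d(W_1)$ and $\log c_+=\frac1{d-\gamma}\int_\gamma^d\log q(k)\,\d k$. For the Coulomb potential in $\R^3$ one has $c_->0.86$ and $c_+<1.9$.
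\end{theorem}

The number $d-\gamma$ cannot be replaced by $d$. If $\gamma=1$ and $a$ is a point mass, then $M(1)<\infty$ while $\E H^d=\infty$.

We turn to the polaron.

\begin{theorem}\label{t:energy}
There is an absolute constant $K$ such that, for all $d\ge2$ and all $\alpha>0$,
$$
\varphi_\G(\alpha)\le\varphi_{d+1}(\alpha)\le\varphi_d(\alpha)\le\varphi_\G(\kappa_{d,1}\alpha)\le\Big(1+K\frac{\log d}d\Big)\varphi_\G(\alpha).
$$
\end{theorem}

So the Gaussian energy is the decreasing limit of the true ones, uniformly in the coupling. The monotonicity turns the scaling relation of \cite{PWD86} into an exact inequality. In Fr\"ohlich's units it reads $E_2(\alpha_{\rm Fr})\le\frac23E_3(\frac{3\pi}4\alpha_{\rm Fr})$.

Our last result concerns the mass and the path itself. Statement \eqref{tube} is a counterpart at finite coupling of the tube property of \cite{MV16,KM17}: the distances along a typical path are those of the maximizer.

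\begin{theorem}\label{t:mass}
Let $d_n\to\infty$ and $\alpha_n\to\alpha\in(0,\infty]\setminus\mathcal N$.

{\rm(a)} If $\alpha<\infty$, then $m_{d_n}(\alpha_n)\to m_\G(\alpha)$. Moreover, for every $\tau>0$, the polaron measures with parameters $d_n,\alpha_n,T$ satisfy
\begin{equation}\label{tube}
\lim_{n\to\infty}\limsup_{T\to\infty}\frac1T\int_0^{T-\tau}\widehat\E\,\Big|\frac{|W_{s+\tau}-W_s|^2}{d_n}-R_\alpha(\tau)\Big|\,\d s=0 .
\end{equation}

{\rm(b)} If $\alpha=\infty$, then $m_{d_n}(\alpha_n)/\alpha_n^4\to16$.
\end{theorem}

No relation between the growth of $d_n$ and of $\alpha_n$ is needed in (b). In three-dimensional units, $16\alpha^4$ is Feynman's strong-coupling mass $16\alpha_{\rm Fr}^4/(81\pi^2)$.

We describe the core of the proof of Theorem~\ref{t:reverse}. The partition function is an integral of $\det(I+A)^{-d/2}$ over finite systems $A$ of springs. We insert the springs one at a time, and meanwhile raise the parameter $k$ in $\det(I+\frac dkA)^{-k/2}$ from $\gamma$ to $d$. The total weight of the possible insertions is a multiple of $\Phi(C)$, where $C=(I+\frac dkA)^{-1}$. The cost of raising $k$ is exactly $h(C)$, for the same $C$. At the right speed, the net growth rate is therefore always a value of Feynman's functional.

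\begin{remark}
For $d=3$ one cannot have $f_3=g$, because the Pekar maximizer is not Gaussian. We do not claim that $\kappa$ is optimal, and we do not prove the accuracy of a few percent that is observed for the three-dimensional polaron. For that particular energy, model-specific bounds such as \cite{LT97} can be numerically better than \eqref{reverse}. We expect $\mathcal N$ to be empty, but have not proved it.
\end{remark}

\begin{remark}
The two moment estimates behind Theorem~\ref{t:mass} are uniform in the dimension. One of them also holds for $d=3$ and gives a short new proof of the bound $m_3(\alpha)\ge c\alpha^4$ of \cite{BMSV23}, without correlation inequalities or large deviations; see Remark~\ref{r:quartic}.
\end{remark}

\subsection{Review: the path measure as a Gaussian mixture}\label{s:review}

The following representation is due to Mukherjee and Varadhan \cite{MV20}; see also \cite{BP23,BMSV23}. Let $\nu$ be the multiple of $u^{\gamma/2-1}\d u$ on $(0,\infty)$ for which $\int(1+u)^{-d/2}\nu(\d u)=1$. Then
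$$
V_d(x)=\int_0^\infty\e^{-u|x|^2/2}\,\nu(\d u),
$$
since both sides are radial, homogeneous of degree $-\gamma$, and have Gaussian mean one. We call a pair $(e,u)$ a \emph{spring}. To a finite configuration $\xi=\{(e_i,u_i)\}_{i\le n}$ we attach the operator $A_\xi=\sum_iu_i\,\ell_{e_i}\otimes\ell_{e_i}$. By Tonelli's theorem and Gaussian integration,
\begin{equation}\label{expand}
\E H^n=\int\det(I+A_\xi)^{-d/2}\,(a\otimes\nu)^{\otimes n}(\d\xi),\qquad Z=\sum_{n\ge0}\frac{d^n}{n!}\,\E H^n .
\end{equation}
If $Z<\infty$, the terms of this expansion, divided by $Z$, define a probability measure $\Theta$ on configurations, with expectation $\bE$. With $C_\xi=(I+A_\xi)^{-1}$ we have
\begin{equation}\label{mixture}
\widehat\P=\int\P_{C_\xi}\,\Theta(\d\xi).
\end{equation}

If $C=(I+A)^{-1}$, $C_+=(I+A+u\,\ell\otimes\ell)^{-1}$ and $R=\langle\ell,C\ell\rangle$, the formulas for a perturbation of rank one give
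\begin{equation}\label{rank1}
\frac{\det C_+^{-1}}{\det C^{-1}}=1+uR,\qquad C_+\ell=\frac{C\ell}{1+uR},\qquad C_+\ge\frac{C}{1+uR}.
\end{equation}
Write $R_e=\langle\ell_e,C_\xi\ell_e\rangle$. By the first identity, every measurable $F\ge0$ satisfies the Mecke formula
\begin{equation}\label{mecke}
\bE\sum_{(e,u)\in\xi}F(\xi,e,u)=d\;\bE\iint F\big(\xi\cup\{(e,u)\},e,u\big)\,(1+uR_e)^{-d/2}\,\nu(\d u)\,a(\d e).
\end{equation}
Below, $K$ denotes a constant that may change from line to line.

\section{A flow in the dimension: Proof of Theorems \ref{t:reverse} and \ref{t:moments}}

\noindent For $A\ge0$ of finite rank and $k\in[\gamma,d]$, put
$$
\Psi_k(A)=\frac k2\log\det\Big(I+\frac dkA\Big),\qquad C_k(A)=\Big(I+\frac dkA\Big)^{-1}\in\mathcal C .
$$
The integrand in \eqref{expand} is $\e^{-\Psi_d(A_\xi)}$. Paying for rank-one insertions by shifting a parameter is reminiscent of the barrier method of Batson, Spielman and Srivastava \cite{BSS12}.

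\begin{lemma}\label{l:flow}
For $k\in(\gamma,d]$,
\begin{gather}
\partial_k\Psi_k(A)=h(C_k(A)),\label{dk}\\
\iint\e^{-[\Psi_k(A+u\ell_e\otimes\ell_e)-\Psi_k(A)]}\,\nu(\d u)\,a(\d e)=q(k)\,\Phi(C_k(A)).\label{insert}
\end{gather}
Both $h(C_k(A))$ and $q(k)$ are nonincreasing in $k$.
\end{lemma}

\begin{proof}
Let $x$ be an eigenvalue of $\frac dkA$. It contributes $\frac12[\log(1+x)-\frac x{1+x}]$ to each side of \eqref{dk}. This expression increases with $x$, and $x$ decreases with $k$.

By \eqref{rank1}, the integrand in \eqref{insert} is $(1+\frac dkuR)^{-k/2}$ with $R=\langle\ell_e,C_k(A)\ell_e\rangle$. Euler's Beta integral gives
$$
\int\Big(1+\frac dk\,uR\Big)^{-k/2}\nu(\d u)=\Big(\frac k{dR}\Big)^{\gamma/2}\frac{B(\frac\gamma2,\frac{k-\gamma}2)}{B(\frac\gamma2,\frac{d-\gamma}2)}=q(k)R^{-\gamma/2}.
$$
For fixed $R$ the integrand decreases with $k$, and hence so does $q$.
\end{proof}

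\noindent{\bf Proof of Theorem \ref{t:reverse}.}
Only the upper bound needs proof, and we may assume $g(\kappa a)<\infty$. For $s\in[0,1]$ define $k(s)$ by $\int_\gamma^{k(s)}\d k/q(k)=sd/\kappa$. Then $k(0)=\gamma$, $k(1)=d$, and $k'(s)=d\,q(k(s))/\kappa$ for $s>0$.

Consider the minimal pure jump Markov process $(A_s)_{s\in[0,1]}$ that starts at $0$ and, at time $s$, jumps from $A$ to $A+u\,\ell_e\otimes\ell_e$ with intensity
$$
d\,\e^{-[\Psi_{k(s)}(A+u\ell_e\otimes\ell_e)-\Psi_{k(s)}(A)]}\,\nu(\d u)\,a(\d e).
$$
By \eqref{insert} and the definition of $g$, its total jump rate satisfies
\begin{equation}\label{rate}
\lambda_s(A)=k'(s)\,\kappa\,\Phi\big(C_{k(s)}(A)\big)\le k'(s)\Big[g(\kappa a)+h\big(C_{k(s)}(A)\big)\Big].
\end{equation}
For each $A$ the right-hand side is integrable over $[0,1]$, so the process is well defined up to a possible explosion. Consider a trajectory with $n$ jumps, at times $s_1<\dots<s_n$ and with springs $\xi$. Let $D$ be the sum of the jumps of $s\mapsto\Psi_{k(s)}(A_s)$. The probability of making finitely many jumps is
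\begin{equation}\label{subprob}
\sum_{n\ge0}d^n\int_{0<s_1<\dots<s_n<1}\d s_1\cdots\d s_n\int\exp\Big\{-D-\int_0^1\lambda_s(A_s)\,\d s\Big\}(a\otimes\nu)^{\otimes n}(\d\xi)\ \le\ 1 .
\end{equation}
Since $\Psi_\gamma(0)=0$, we obtain from \eqref{dk} and \eqref{rate} that every such trajectory satisfies
$$
\Psi_d(A_\xi)=D+\int_0^1k'(s)\,h\big(C_{k(s)}(A_s)\big)\,\d s\ \ge\ D+\int_0^1\lambda_s(A_s)\,\d s-(d-\gamma)g(\kappa a).
$$
In \eqref{expand}, write $1/n!$ as the volume of the simplex of jump times and insert this inequality. Then \eqref{subprob} gives $Z\le\e^{(d-\gamma)g(\kappa a)}$, which is \eqref{reverse}.

By Stirling's formula $1/c(k)=1+O(1/k)$, and therefore $\kappa=1+O(\log d/d)$. For $\gamma=1$, log-convexity gives $\Gamma(\frac{k+1}2)\le\sqrt{k/2}\,\Gamma(\frac k2)$, that is,
\begin{equation}\label{ck}
c(k)\le k/(k-1).
\end{equation}
As $c(3)=\sqrt{6/\pi}$, we get $\kappa_{3,1}\le3\sqrt{\pi/6}\,/(2-\log3)<2.41$.\qed

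\begin{remark}\label{r:mixed}
The bound \eqref{reverse} remains true, with the same $\kappa_{d,\gamma}$, if each $e$ has its own exponent $\gamma_e\in(0,\gamma]$ and hence its own measure $\nu$. Indeed, $q(k)=q_\gamma(k)$ is the mean of $(\frac dk\beta)^{-\gamma/2}$, where $\beta$ has the law ${\rm Beta}(\frac k2,\frac{d-k}2)$. Since $q_\gamma\ge1$, Jensen's inequality gives $q_{\gamma_e}\le q_\gamma^{\gamma_e/\gamma}\le q_\gamma$. So \eqref{insert} holds with $\le$, and the upper bound in \eqref{rate} is unchanged.
\end{remark}

\noindent{\bf Proof of Theorem \ref{t:moments}.}
Let $k_j=\gamma+j(d-\gamma)/n$, and let $J_j$ be the integral of $\e^{-\Psi_{k_j}(A_\xi)}$ against $(a\otimes\nu)^{\otimes j}$. Then $J_0=1$ and $J_n=\E H^n$. Lemma~\ref{l:flow} gives
$$
\Psi_{k_j}(A)\ge\Psi_{k_{j-1}}(A)+\frac{d-\gamma}n\,h\big(C_{k_j}(A)\big).
$$
Integrating out the last spring with \eqref{insert}, we find $J_j\le q(k_j)M(\frac n{d-\gamma})J_{j-1}$. Since $q$ is nonincreasing, $\prod_{j=1}^nq(k_j)\le c_+^n$. This proves the upper bound.

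For the lower bound, fix $C\in\mathcal C$ and put $r_e=\langle\ell_e,C\ell_e\rangle$. Then $H/\Phi(C)$ is an average of the variables $V_d(X(\ell_e)/\sqrt{r_e})$, and under $\P_C$ each of them is distributed as $V_d(W_1)$. Two applications of Jensen's inequality give
$$
\log\E H^n\ge n\,\E_C\log H-d\,h(C)\ge n\log\big(c_-\Phi(C)\big)-d\,h(C).
$$
For $d=3$ and $\gamma=1$ we have $c_-=\frac{\sqrt\pi}2\exp\{-\frac12\frac{\Gamma'}{\Gamma}(\frac32)\}>0.86$, and \eqref{ck} gives $c_+\le\sqrt{9\pi/8}<1.9$.\qed

\begin{prop}\label{p:mono}
$f_{d+1}(a)\le f_d(a)$ for every integer $d>\gamma$.
\end{prop}

\begin{proof}
Let $p_i\colon\R^{d+1}\to\R^d$ delete the $i$-th coordinate. The average of $V_d(p_iOx)$ over orthogonal matrices $O$ is radial, homogeneous of degree $-\gamma$, and has Gaussian mean one. It is therefore $V_{d+1}(x)$. Put $H_i=\int V_d(p_iX(\ell_e))\,a(\d e)$, where $X$ has $d+1$ coordinates. By Jensen's inequality and rotation invariance,
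$$
\e^{(d+1)f_{d+1}(a)}\le\E\prod_{i=1}^{d+1}\e^{H_i}\le\prod_{i=1}^{d+1}\big(\E\,\e^{dH_i}\big)^{1/d}=\e^{(d+1)f_d(a)}.
$$
The second step is the Loomis--Whitney inequality for product measures \cite{Fi92}, which applies because $H_i$ does not depend on $X^i$.
\end{proof}

\section{Stationary trial measures: Proof of Theorem \ref{t:energy}}

\noindent The supremum in \eqref{Feyn} runs over all covariances, while \eqref{phiG} allows only stationary ones. The functional is not concave, so averaging over shifts does not compare the two. We use supermodularity instead, in the manner of Topkis \cite{T78}.

For later use we allow finite sums $U(t,R)=\sum_j\beta_j(t)R^{-\gamma_j/2}$, with $\beta_j\ge0$ bounded on bounded sets. Put
\begin{align*}
g_T[U]&=\sup_{C\in\mathcal C}\Big\{\int_{\Delta_T}U\big(t-s,\langle\ell_{s,t},C\ell_{s,t}\rangle\big)\,\d s\,\d t-h(C)\Big\},\\
\varphi[U]&=\sup_C\mathcal G(C),\qquad\mathcal G(C)=\int_0^\infty U(t,R_C(t))\,\d t-\bar h(C),
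\end{align*}
where the last supremum is over spectral densities with $\bar h(C)<\infty$.

\begin{prop}\label{p:stat}
$g_T[U]\le T\varphi[U]$ for all $T$, and $g_T[U]/T\to\varphi[U]$ as $T\to\infty$.
\end{prop}

\begin{proof}
We first pass to dual variables. For $\sigma\ge0$ let $\psi(t,\sigma)=\inf_{R>0}\{U(t,R)+\frac12\sigma R\}$. This function is concave and continuous in $\sigma$, vanishes at $\sigma=0$, and is bounded on bounded sets. Convexity of $U$ in $R$ gives $U(t,R)=\sup_{\sigma\ge0}\{\psi(t,\sigma)-\frac12\sigma R\}$. Also $\min_C\{h(C)+\frac12\Tr AC\}=\frac12\log\det(I+A)$, with the minimum at $C=(I+A)^{-1}$. Exchanging suprema, we get $g_T[U]=\sup_\sigma\mathcal F_T(\sigma)$, where
$$
\mathcal F_T(\sigma)=\int_{\Delta_T}\psi\big(t-s,\sigma(s,t)\big)\d s\,\d t-\frac12\log\det(I+A_\sigma),\qquad A_\sigma=\int_{\Delta_T}\sigma(s,t)\,\ell_{s,t}\otimes\ell_{s,t}\,\d s\,\d t .
$$
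In the same way $\varphi[U]=\sup_\sigma\mathcal F(\sigma)$, where
\begin{equation}\label{dual}
\mathcal F(\sigma)=\int_0^\infty\psi(t,\sigma(t))\,\d t-\frac1{4\pi}\int_\R\log(1+\Sigma_\sigma)\,\d\omega,\qquad\Sigma_\sigma(\omega)=\int_0^\infty\sigma(t)\chi_t(\omega)\,\d t .
\end{equation}
By monotone convergence, bounded $\sigma\ge0$ with bounded support suffice in both suprema.

Fix $T$ and $b>0$. On a circle of length $L>T$, define $\mathcal F^\circ_L$ like $\mathcal F_T$, using all arcs $[s,s+t]$ with $0<t\le T$ and functions $0\le\sigma\le b$. These functions form a weakly compact set in $L^2$. The first term of $\mathcal F^\circ_L$ is concave and continuous, hence weakly upper semicontinuous. The map $\sigma\mapsto A_\sigma$ takes weak convergence to convergence in trace norm, because $\ell_{s,t}\otimes\ell_{s,t}$ is Bochner integrable. So the maximizers form a nonempty weakly compact set.

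For $A,A'\ge0$, the difference
$$
\log\det(I+A+A')-\log\det(I+A)=\int_0^1\Tr A'(I+A+rA')^{-1}\,\d r
$$
decreases when $A$ increases. Hence
\begin{equation}\label{super}
\mathcal F^\circ_L(\sigma\vee\sigma')+\mathcal F^\circ_L(\sigma\wedge\sigma')\ge\mathcal F^\circ_L(\sigma)+\mathcal F^\circ_L(\sigma'),
\end{equation}
and the maximum of two maximizers is a maximizer. A maximizer with the largest integral thus dominates all the others, including its own translates. It therefore depends only on the length of the arc.

For such a $\sigma$, the operator $A_\sigma$ is diagonal in the Fourier basis, with eigenvalues $\Sigma_\sigma(\omega)$, $\omega\in\frac{2\pi}L\mathbb Z$. For fixed $T$ and $b$ the functions $\Sigma_\sigma$ are uniformly Lipschitz and are bounded by $K/(1+\omega^2)$. Consequently
\begin{equation}\label{riemann}
L^{-1}\mathcal F^\circ_L(\sigma)\to\mathcal F(\sigma)\quad\text{as $L\to\infty$, uniformly over these }\sigma .
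\end{equation}

Now let $0\le\sigma\le b$ be given on $\Delta_T$, and place $n$ consecutive copies of it on the circle of length $nT$. This gives $n\mathcal F_T(\sigma)\le\max\mathcal F^\circ_{nT}$. Letting $n\to\infty$ and using \eqref{riemann}, we obtain $\mathcal F_T(\sigma)\le T\varphi[U]$.

Conversely, let $\sigma=\sigma(t-s)$ be bounded with bounded support. Cutting the circle open decreases $A_\sigma$ and changes the first term by $O(1)$. So $g_L[U]\ge\mathcal F^\circ_L(\sigma)-O(1)$, and \eqref{riemann} gives $\liminf_Lg_L[U]/L\ge\mathcal F(\sigma)$.
\end{proof}

The next lemma is a form of the uncertainty principle.

\begin{lemma}\label{l:unc}
{\rm(a)} $1/R_C(t)\le K\big(1/t+\bar h(C)\big)$ with an absolute constant $K$.

{\rm(b)} For $p\in(0,1)$, $\displaystyle\ \limsup_{\Omega\to\infty}\ \sup_{\bar h(C)\le\Omega/4}\ \int_0^\infty\e^{-t}\big(\Omega R_C(t)\big)^{-p}\,\d t\le1$.

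{\rm(c)} For $C(\omega)=\omega^2/(\omega^2+\Omega^2)$ we have $\bar h(C)=\Omega/4$ and $R_C(t)=(1-\e^{-\Omega t})/\Omega$.
\end{lemma}

\begin{proof}
(a) The set $N=\{C\le\frac12\}$ has measure at most $24\pi\bar h(C)$. With $\omega_0=4/t+96\pi\bar h(C)$,
$$
R_C(t)\ge\frac1{8\pi\omega_0^2}\int_{[\omega_0,2\omega_0]\setminus N}(1-\cos\omega t)\,\d\omega\ge\frac{\omega_0-2/t-2|N|}{8\pi\omega_0^2}\ge\frac1{16\pi\omega_0}.
$$

(b) Fix $\eta>0$ and put $G(z)=\pi^{-1}z^{-2}C(\Omega z)\1\{|z|>\eta\}$. Then
$$
\Omega R_C(t)\ge\int G(z)\,\d z-\int G(z)\cos(\Omega tz)\,\d z .
$$
For $x>0$ we have $x-1-\log x+xz^{-2}\ge\log(1+z^{-2})$. Hence the first integral is at least $\pi^{-1}\int_{|z|>\eta}\log(1+z^{-2})\,\d z-1$, which tends to $1$ as $\eta\to0$. By Plancherel's theorem the second integral tends to zero in $L^2(\d t)$ as $\Omega\to\infty$, uniformly in $C$. Part (a) provides the integrable majorant $K\e^{-t}(1+1/t)^p$, and the claim follows.

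(c) is a direct computation.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:energy}.}
Apply Theorem~\ref{t:reverse} and Proposition~\ref{p:mono} to $a_{\alpha,T}$, divide by $T$, and use Proposition~\ref{p:stat} with $U=\alpha\e^{-t}R^{-1/2}$. This gives the first three inequalities. The choice $C=1$ and Lemma~\ref{l:unc}(a),(c) give
$$
\max\{\sqrt\pi\,\alpha,\alpha^2\}\le\varphi_\G(\alpha)\le K(\alpha+\alpha^2).
$$
The function $\varphi_\G$ is convex, and $\bar\kappa=2\vee\sup_{d\ge2}\kappa_{d,1}$ is finite. Therefore
$$
\varphi_\G(\kappa_{d,1}\alpha)-\varphi_\G(\alpha)\le(\kappa_{d,1}-1)\,\varphi_\G(\bar\kappa\alpha)\le K\,\frac{\log d}{d}\,\varphi_\G(\alpha),
$$
which is the last inequality.\qed

\smallskip
We finish this section with the facts about maximizers that were used in \eqref{mG}. Let $\mathcal N$ be the set of points where the convex function $\varphi_\G$ is not differentiable. It is at most countable.

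\begin{lemma}\label{l:max}
Problem \eqref{phiG} has a maximizer. Every maximizer satisfies $C=1/(1+\Sigma_\sigma)$ with $\sigma(t)=\alpha\e^{-t}R_C(t)^{-3/2}$. For $\alpha\notin\mathcal N$ the maximizer is unique, $m_\G(\alpha)<\infty$, and $t/m_\G(\alpha)\le R_\alpha(t)\le t$.
\end{lemma}

\begin{proof}
The sublevel sets of the convex functional $\bar h$ are weak-$*$ compact in $L^\infty$, and $C\mapsto R_C(t)$ is weak-$*$ continuous. By Lemma~\ref{l:unc}(a), the first term in \eqref{phiG} is continuous on these sets and is at most $K\alpha(1+\bar h)^{1/2}$. So a maximizer $C$ exists. The same lemma shows that the associated $\sigma$ has $\int(t+t^2)\sigma(t)\,\d t<\infty$. In particular $\Sigma_\sigma$ is integrable.

For any $\sigma'\ge0$ with $\int t\sigma'(t)\,\d t<\infty$, duality gives
\begin{equation}\label{GF}
\varphi_\G(\alpha)\ge\mathcal G\big(1/(1+\Sigma_{\sigma'})\big)\ge\mathcal F(\sigma').
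\end{equation}
On the other hand, our choice of $\sigma$ gives
$$
\mathcal G(C)=\int_0^\infty\psi(t,\sigma(t))\,\d t-\frac1{4\pi}\int_\R\big(\Sigma_\sigma C+C-1-\log C\big)\,\d\omega\le\mathcal F(\sigma),
$$
with equality only if $C=1/(1+\Sigma_\sigma)$. By \eqref{GF}, equality holds. Since $\Sigma_\sigma\le\int t^2\sigma(t)\,\d t$, the bounds on $R_\alpha$ follow as well.

Let $C_1,C_2$ be maximizers with associated functions $\sigma_1,\sigma_2$. The functional $\mathcal F$ satisfies \eqref{super}, by concavity of the logarithm. So \eqref{GF} shows that $C_3=1/(1+\Sigma_{\sigma_1\vee\sigma_2})$ is a maximizer, and $C_3\le C_1\wedge C_2$. If $\alpha\notin\mathcal N$, every maximizer has $\int\e^{-t}R_C^{-1/2}\d t=\varphi_\G'(\alpha)$. This integral is strictly decreasing in $C$, so $C_1=C_3=C_2$ almost everywhere.
\end{proof}

\section{Random resistances: Proof of Theorem \ref{t:mass}}

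\noindent In this section $a=a_{\alpha,T}$ and $T\ge1$. For $e=(s,t)$ we write $\tau=t-s$ and $\d e=\d s\,\d t$. It helps to view $[0,T]$ as a wire and the springs as extra conductances. Then $R_{s,t}=\langle\ell_{s,t},C_\xi\ell_{s,t}\rangle$ is the effective resistance between $s$ and $t$. We have $R_{s,t}\le\tau$, the function $\sqrt{R_{s,t}}$ is a metric, and by \eqref{mixture}
\begin{equation}\label{mR}
1/m_{d,T}=\bE R_{0,T}/T .
\end{equation}
We will show that the local resistances concentrate, and then bound $R_{0,T}$ by the Dirichlet and Thomson principles. The second step needs moment bounds for $R_e$ and $1/R_e$, which we prove first.

For $p>-\frac{d-1}2$, a change of variables gives
\begin{equation}\label{theta}
d\int u\,(1+uR)^{-d/2-1-p}\,\nu(\d u)=\theta_pR^{-3/2},
\end{equation}
where $\theta_p$ is the $p$-th moment of the law ${\rm Beta}(\frac{d-1}2,\frac32)$. This law increases stochastically with $d$. In particular
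$$
\theta_1=\frac{d-1}{d+2},\qquad\theta_{-1}=\frac d{d-3}\ \ (d\ge4),\qquad\theta_{-4}\le K\ \ (d\ge10),\qquad\theta_p\ge\frac{p^{-3/2}}K\ \ (d\ge3,\ p\ge1),
$$
with an absolute constant $K$.

\begin{lemma}\label{l:thomson}
Let $v=j_0+\int_{\Delta_T}j(e)\ell_e\,\d e$, with $j_0\in L^2[0,T]$ and $j\in L^2(\Delta_T)$ deterministic. Put $S=\langle v,C_\xi v\rangle$. Then for $p\ge1$,
$$
\bE S^p\le\|j_0\|^2\,\bE S^{p-1}+\frac1{\theta_p\alpha}\int_{\Delta_T}j(e)^2\,\e^{\tau}\,\bE\big[S^{p-1}R_e^{3/2}\big]\,\d e .
$$
\end{lemma}

\begin{proof}
Put $w=C_\xi v$ and $y_e=\langle\ell_e,w\rangle$. Then $S=\langle w,(I+A_\xi)w\rangle=\|w\|^2+\sum_{(e,u)\in\xi}uy_e^2$. By \eqref{rank1}, adding the spring $(e,u)$ divides $y_e$ by $1+uR_e$ and divides $S$ by at most that factor. Multiply the identity by $S^{p-1}$ and apply \eqref{mecke} and \eqref{theta}. We get
$$
\bE S^p\ge\bE\Big[S^{p-1}\Big(\|w\|^2+\theta_p\alpha\int\e^{-\tau}y_e^2R_e^{-3/2}\,\d e\Big)\Big].
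$$
We also have $\bE S^p=\bE[S^{p-1}(\langle j_0,w\rangle+\int j(e)y_e\,\d e)]$. By the Cauchy--Schwarz inequality and the last display, $(\bE S^p)^2$ is at most $\bE S^p$ times the claimed bound. Since $S\le\|v\|^2$, we may divide.
\end{proof}

\begin{lemma}\label{l:pos}
For $d\ge3$ and all $e$, $\ (\bE R_e^2)^{1/2}\le K(1+\tau)^2\alpha^{-2}$ with an absolute constant $K$.
\end{lemma}

\begin{proof}
Let $N_p=\sup_{\tau\le1}(\bE R_e^p)^{1/p}\in(0,1]$. Since $\sqrt R$ is a metric, it suffices to bound $N_2$. Let $x<y$ lie in an interval $J\subset[0,T]$ of length one, and let $\delta\in(0,1]$. Choose subintervals $J_x\ni x$ and $J_y\ni y$ of $J$, each of length $\delta$. With the convention $\ell_{t,s}=-\ell_{s,t}$, average the identity
$$
\ell_{x,y}=(\ell_{x,s}+\ell_{s',y})+(\ell_{s,r}+\ell_{r,s'})
$$
over $s\in J_x$, $s'\in J_y$ and $r\in J$. The first bracket yields a vector $j_0$ with $\|j_0\|^2\le4\delta$. The second yields a function $j$, supported on pairs in $J$, with $\int j^2\,\d e\le4/\delta$. Lemma~\ref{l:thomson} and H\"older's inequality give
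$$
N_p^p\le4\delta N_p^{p-1}+\frac{4\e}{\theta_p\alpha\delta}\,N_{p+1/2}^{p+1/2}.
$$
Take $\delta=N_p/8$ and put $n_p=\alpha^2N_p$. Then $n_p^{p+1}\le Kp^{3/2}n_{p+1/2}^{p+1/2}$. In terms of $z_p=(\log n_p)/(p+\frac12)$ this reads
$$
z_p\le z_{p+1/2}+\frac{\log(Kp^{3/2})}{(p+\frac12)(p+1)} .
$$
The last term is summable over $p=2,\frac52,3,\dots$. Moreover $\limsup_{p\to\infty}z_p\le0$, because $n_p\le\alpha^2$. Hence $z_2\le K$.
\end{proof}

\begin{remark}\label{r:quartic}
In Lemma~\ref{l:thomson} take $p=1$, $v=\ell_{0,T}$ and $j=\frac12\tau\e^{-\tau}$. Then $\|j_0\|^2$ stays bounded as $T\to\infty$. With Lemma~\ref{l:pos} and \eqref{mR} we obtain $m_d(\alpha)\ge\alpha^4/K$ for every $d\ge3$.
\end{remark}

\begin{lemma}\label{l:neg}
For $d\ge10$, all $e$ and all $\lambda>0$,
$$
\Theta\Big(1/R_e>\lambda\big(\tau^{-1}+(1+\alpha)^2\big)\Big)\le K\lambda^{-2},
$$
with an absolute constant $K$.
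\end{lemma}

\begin{proof}
Let $L\ge1$ be a constant to be chosen. Put $\Lambda_0=L(1+\alpha)^2$, $\Lambda_e=\tau^{-1}+\Lambda_0$, and
$$
G_e=\frac1{\Lambda_eR_e},\qquad b=\sup_{e}\,\sup_{\lambda>0}\lambda^2\,\Theta(G_e>\lambda).
$$
We first condition $\Theta$ on all springs having $u\le u_0$. Then \eqref{mecke} holds with $\le$ in place of equality. Also $b<\infty$, because $G_e\le1+u_0T|\xi|$ and the number $|\xi|$ of springs has all moments. We will bound $b$ independently of $u_0$, and the lemma follows as $u_0\to\infty$.

Fix $e_0=(x,y)$ and $\lambda\ge L$. Put $z=\lambda\Lambda_{e_0}$ and $\delta=L/z$, so that $\delta\le y-x$. Let $\zeta(r)=(1-|r-x|/\delta)_+$. Since $\langle\ell_{e_0},\zeta'\rangle=-1$, the Cauchy--Schwarz inequality gives
$$
\frac1{R_{e_0}}\le\big\langle\zeta',(I+A_\xi)\zeta'\big\rangle\le\frac2\delta+\sum_{((s,t),u)\in\xi}u\,\big(\zeta(t)-\zeta(s)\big)^2 .
$$
Multiply by $F=\min(G_{e_0}/\lambda,1)^3$. By \eqref{rank1}, adding the spring $(e,u)$ multiplies $F$ by at most $(1+uR_e)^3$. Thus \eqref{mecke} and \eqref{theta} yield
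\begin{equation}\label{weak}
z\,\Theta(G_{e_0}>\lambda)\le\frac2\delta\,\bE F+\theta_{-4}\,\alpha\int\e^{-\tau}\big(\zeta(t)-\zeta(s)\big)^2\Lambda_e^{3/2}\,\bE\big[FG_e^{3/2}\big]\,\d e .
\end{equation}
By the definition of $b$,
$$
\bE F\le3b\lambda^{-2},\qquad\bE\big[FG_e^{3/2}\big]\le\lambda^{3/2}\,\bE F+\bE\big[G_e^{3/2};G_e>\lambda\big]\le7b\lambda^{-1/2}.
$$
Next, $\int(\zeta(s+\tau)-\zeta(s))^2\,\d s\le2\min(\tau^2/\delta,\delta)$, and therefore
$$
\int\e^{-\tau}\big(\zeta(t)-\zeta(s)\big)^2\Lambda_e^{3/2}\,\d e\le K\big(\delta^{1/2}+\delta\Lambda_0^{3/2}\big).
$$
Insert these bounds in \eqref{weak}, multiply by $\lambda^2/z$, and use $z\ge\lambda\Lambda_0$. The result is
$$
\lambda^2\,\Theta(G_{e_0}>\lambda)\le Kb\Big(\frac1L+\frac{\alpha L^{1/2}}{\Lambda_0^{3/2}}+\frac{\alpha L}{(\lambda\Lambda_0)^{1/2}}\Big)\le Kb\Big(\frac2L+\sqrt{\frac L\lambda}\,\Big),
$$
where $K$ does not depend on $L$. Choose $L$ and then $\lambda_0\ge L$ so that the right-hand side is at most $b/2$ for $\lambda\ge\lambda_0$. Then $b\le\max(\lambda_0^2,b/2)$, and so $b\le\lambda_0^2$.
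\end{proof}

\noindent{\bf Proof of Theorem \ref{t:mass}.}
It suffices to prove the assertions with $T=T_n$, for every sequence $T_n$ that grows fast enough. We often drop the index $n$ from $d_n$ and $T_n$. Put
$$
r_n(t)=\begin{cases}R_\alpha(t)&\text{if }\alpha<\infty,\\ 1/(4\alpha_n^2)&\text{if }\alpha=\infty,\end{cases}\qquad\quad Y=Y(e,\xi)=\Big(\frac{r_n(\tau)}{R_e}\Big)^{1/2}.
$$

\emph{Step 1: a perturbed variational problem.} Let $I_n=\alpha_n\int_0^\infty\e^{-t}r_n(t)^{-1/2}\d t$. For $x>0$ and $\eps\ge0$ put
$$
U_n^{x,\eps}(t,R)=\alpha_n\e^{-t}\big(xR^{-1/2}+\eps\,r_n(t)^{1/4}R^{-3/4}\big),\qquad\Xi_n(x,\eps)=\varphi[U_n^{x,\eps}]/I_n .
$$
These functions are convex and nondecreasing in both variables. We claim that $\Xi_n$ converges pointwise to a finite function $\Xi$, and that
\begin{equation}\label{deriv}
\Xi(x,\eps)=\Xi(1,0)+(x-1)+\eps+o\big(|x-1|+\eps\big)\qquad\text{as }(x,\eps)\to(1,0).
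\end{equation}

Suppose $\alpha<\infty$. By Lemma~\ref{l:unc}(a), both energy terms are weak-$*$ continuous on the sublevel sets of $\bar h$ and are $O((1+\bar h)^{3/4})$. So $\Xi_n$ converges to the function $\Xi$ defined with $\alpha$ in place of $\alpha_n$, and the supremum defining $\Xi(x,\eps)$ is attained at some $C^{x,\eps}$. As $(x,\eps)\to(1,0)$, these maximizers stay in a sublevel set, and hence converge to the unique maximizer $C_\alpha$. The difference $\Xi(x,\eps)-\Xi(1,0)$ lies between the values of the normalized perturbation at $C_\alpha$ and at $C^{x,\eps}$. This gives \eqref{deriv}.

Suppose $\alpha=\infty$, so that $I_n=2\alpha_n^2$. For a given $C$, apply Lemma~\ref{l:unc}(b) with $\Omega=\max(4\bar h(C),\alpha_n)$ and write $\Omega=4\alpha_n^2y^2$. This bounds $\Xi_n$ from above, and Lemma~\ref{l:unc}(c) gives the matching bound from below. We find
$$
\Xi(x,\eps)=\sup_{y\ge0}\big\{xy+\eps y^{3/2}-y^2/2\big\},
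$$
which again satisfies \eqref{deriv}.

\smallskip
\emph{Step 2: concentration.} Consider the measures
$$
\Pi_n=\frac{\alpha_n}{I_nT}\,\e^{-\tau}r_n(\tau)^{-1/2}\,\d e\,\Theta(\d\xi),
$$
whose total masses tend to one. Let $f^{x,\eps}$ be the free energy \eqref{H} of the model that corresponds to $U_n^{x,\eps}$; it has the two exponents $1$ and $\frac32$. Jensen's inequality under the polaron measure, together with \eqref{mixture}, gives
$$
f^{x,\eps}-f^{1,0}\ge TI_n\big[(x-1)\,\Pi_n(Y)+\eps\,\Pi_n(Y^{3/2})\big].
$$
By Remark~\ref{r:mixed} and Proposition~\ref{p:stat}, $f^{x,\eps}\le TI_n\,\Xi_n(\kappa_nx,\kappa_n\eps)$, where $\kappa_n=\kappa_{d_n,3/2}\to1$. By \eqref{Feyn} and the same proposition, $f^{1,0}\ge TI_n(\Xi_n(1,0)-o(1))$ if $T_n$ grows fast enough. Since $\Xi_n$ is monotone and $\Xi$ is continuous along rays,
$$
\limsup_{n\to\infty}\big[(x-1)\,\Pi_n(Y)+\eps\,\Pi_n(Y^{3/2})\big]\le\Xi(x,\eps)-\Xi(1,0).
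$$
Use \eqref{deriv}, first with $\eps=0$ and $x\uparrow1$, then with $x=1$ and $\eps\downarrow0$. We get $\liminf\Pi_n(Y)\ge1$ and $\limsup\Pi_n(Y^{3/2})\le1$. Hence $\Pi_n(Y^{3/2}-\frac32Y+\frac12)\to0$. The integrand is convex and nonnegative in $Y$ and vanishes only at $Y=1$, so
\begin{equation}\label{conc}
\Pi_n\big(|Y-1|>\eta\big)\to0\qquad\text{for every }\eta>0 .
\end{equation}

For $\alpha<\infty$ this proves \eqref{tube}. Indeed, given $\xi$, the variable $|W_t-W_s|^2/d$ equals $R_{s,t}\le t-s$ times a variable with mean $1$ and variance $2/d$. So \eqref{conc} gives \eqref{tube} after averaging over lags in any interval $[\tau-\eta,\tau]$. Both $\sqrt{R_{s,t}}$ and $\sqrt{R_\alpha(t-s)}$ change by at most $\sqrt\eta$ when $t$ changes by $\eta$, so we may let $\eta\to0$.

\smallskip
\emph{Step 3: uniform integrability.} Put $\sigma_n(t)=\alpha_n\e^{-t}r_n(t)^{-3/2}$ and $m_n^*=1+\int_0^\infty t^2\sigma_n(t)\,\d t$. Then $m_n^*\to m_\G(\alpha)$ if $\alpha<\infty$, and $m_n^*=1+16\alpha_n^4$ if $\alpha=\infty$. The measures
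$$
\Pi_n'=\frac{\tau^2\sigma_n(\tau)}{(m_n^*-1)T}\,\d e\,\Theta(\d\xi)
$$
have total masses tending to one. Their $\tau$-marginals are bounded by a fixed probability density, proportional to $\tau^2\e^{-\tau}R_\alpha(\tau)^{-3/2}$ if $\alpha<\infty$ and to $\tau^2\e^{-\tau}$ if $\alpha=\infty$. The density $\d\Pi'_n/\d\Pi_n$ is a continuous function of $\tau$ that does not depend on $n$. So \eqref{conc} holds for $\Pi_n'$ too.

If $\alpha<\infty$, Lemmas~\ref{l:max} and \ref{l:neg} give $Y^{-2}\le m_\G(\alpha)$ and $\bE Y^{7/2}\le K(1+\tau)^{7/4}$, with $K$ independent of $n$. If $\alpha=\infty$, Lemmas~\ref{l:pos} and \ref{l:neg} give $\bE Y^{-4}\le K(1+\tau)^4$ and $\bE Y^{7/2}\le K(1+1/\tau)^{7/4}$. In both cases $\Pi_n'(Y^{7/2}+Y^{-4})$ is bounded for large $n$. Therefore
\begin{equation}\label{Y3}
\Pi_n'(Y^3)\to1\qquad\text{and}\qquad\Pi_n'(Y^{-3})\to1 .
\end{equation}

\smallskip
\emph{Step 4: the mass.} By the Cauchy--Schwarz inequality,
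$$
R_{0,T}\ge\frac{T^2}{\langle\ell_{0,T},(I+A_\xi)\ell_{0,T}\rangle}=\frac{T^2}{T+\sum_{(e,u)\in\xi}u\tau^2}.
$$
Apply Jensen's inequality, \eqref{mecke}, \eqref{theta} and \eqref{mR}. We obtain a bound of the type found by Spohn \cite{S87}:
$$
m_{d,T}\le1+\frac d{d-3}\,(m_n^*-1)\,\Pi_n'(Y^3).
$$
For the opposite bound, use Lemma~\ref{l:thomson} with $p=1$, $v=\ell_{0,T}$ and $j(e)=\tau\sigma_n(\tau)/m_n^*$. The function $j_0=v-\int j(e)\ell_e\,\d e$ takes values in $[1/m_n^*,1]$, and for fixed $n$ it tends to $1/m_n^*$ far from the ends of $[0,T]$. So $\|j_0\|^2/T=(1+o(1))(m_n^*)^{-2}$ if $T_n$ grows fast enough, and
$$
\frac1{m_{d,T}}\le\frac{1+o(1)}{(m_n^*)^2}+\frac{d+2}{d-1}\cdot\frac{m_n^*-1}{(m_n^*)^2}\,\Pi_n'(Y^{-3}).
$$
By \eqref{Y3}, the two bounds give $m_{d_n,T_n}(\alpha_n)/m_n^*\to1$. This proves (a) and (b).\qed

\begin{thebibliography}{BMSV23}

\bibitem[AGL80]{AGL80} J.~Adamowski, B.~Gerlach and H.~Leschke, Feynman's approach to the polaron problem generalized to arbitrary quadratic actions, in: \emph{Functional Integration: Theory and Applications}, Plenum (1980).

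\bibitem[BSS12]{BSS12} J.~Batson, D.~Spielman and N.~Srivastava, Twice-Ramanujan sparsifiers, \emph{SIAM J. Comput.} {\bf41} (2012).

\bibitem[BMSV23]{BMSV23} R.~Bazaes, C.~Mukherjee, M.~Sellke and S.R.S.~Varadhan, Effective mass of the Fr\"ohlich polaron and the Landau--Pekar--Spohn conjecture, arXiv:2307.13058.

\bibitem[BP23]{BP23} V.~Betz and S.~Polzer, Effective mass of the polaron: a lower bound, \emph{Comm. Math. Phys.} {\bf399} (2023).

\bibitem[BKM17]{BKM17} E.~Bolthausen, W.~K\"onig and C.~Mukherjee, Mean-field interaction of Brownian occupation measures, II: a rigorous construction of the Pekar process, \emph{Comm. Pure Appl. Math.} {\bf70} (2017).

\bibitem[B24]{B24} M.~Brooks, Proof of the Landau--Pekar formula for the effective mass of the polaron at strong coupling, \emph{Invent. Math.} (preprint 2024).

\bibitem[BS23]{BS23} M.~Brooks and R.~Seiringer, The Fr\"ohlich polaron at strong coupling, Part I, \emph{Comm. Math. Phys.} {\bf404} (2023).

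\bibitem[CLRS11]{CLRS11} X.~Chen, W.V.~Li, J.~Rosi\'nski and Q.-M.~Shao, Large deviations for local times and intersection local times of fractional Brownian motions and Riemann--Liouville processes, \emph{Ann. Probab.} {\bf39} (2011).

\bibitem[DV83]{DV83} M.D.~Donsker and S.R.S.~Varadhan, Asymptotics for the polaron, \emph{Comm. Pure Appl. Math.} {\bf36} (1983).

\bibitem[DS20]{DS20} W.~Dybalski and H.~Spohn, Effective mass of the polaron---revisited, \emph{Ann. Henri Poincar\'e} {\bf21} (2020).

\bibitem[F55]{F55} R.P.~Feynman, Slow electrons in a polar crystal, \emph{Phys. Rev.} {\bf97} (1955).

\bibitem[Fi92]{Fi92} H.~Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} {\bf20} (1992).

\bibitem[KT71]{KT71} M.~Kac and C.J.~Thompson, Spherical model and the infinite spin dimensionality limit, \emph{Phys. Norveg.} {\bf5} (1971).

\bibitem[KM17]{KM17} W.~K\"onig and C.~Mukherjee, Mean-field interaction of Brownian occupation measures, I: uniform tube property of the Coulomb functional, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf53} (2017).

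\bibitem[LT97]{LT97} E.H.~Lieb and L.E.~Thomas, Exact ground state energy of the strong-coupling polaron, \emph{Comm. Math. Phys.} {\bf183} (1997).

\bibitem[LY58]{LY58} E.H.~Lieb and K.~Yamazaki, Ground-state energy and effective mass of the polaron, \emph{Phys. Rev.} {\bf111} (1958).

\bibitem[MP91]{MP91} M.~M\'ezard and G.~Parisi, Replica field theory for random manifolds, \emph{J. Physique I} {\bf1} (1991).

\bibitem[MPSS00]{MPSS00} A.S.~Mishchenko, N.V.~Prokof'ev, A.~Sakamoto and B.V.~Svistunov, Diagrammatic quantum Monte Carlo study of the Fr\"ohlich polaron, \emph{Phys. Rev. B} {\bf62} (2000).

\bibitem[MV16]{MV16} C.~Mukherjee and S.R.S.~Varadhan, Brownian occupation measures, compactness and large deviations, \emph{Ann. Probab.} {\bf44} (2016).

\bibitem[MV20]{MV20} C.~Mukherjee and S.R.S.~Varadhan, Identification of the polaron measure I: fixed coupling regime and the central limit theorem for large times, \emph{Comm. Pure Appl. Math.} {\bf73} (2020); corrigendum {\bf75} (2022).

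\bibitem[MV20b]{MV20b} C.~Mukherjee and S.R.S.~Varadhan, Identification of the polaron measure in strong coupling and the Pekar variational formula, \emph{Ann. Probab.} {\bf48} (2020).

\bibitem[PWD86]{PWD86} F.M.~Peeters, X.~Wu and J.T.~Devreese, Ground-state energy of a polaron in $n$ dimensions, \emph{Phys. Rev. B} {\bf33} (1986).

\bibitem[P26]{P26} S.~Polzer, Lower bound on the energy-momentum relation of the polaron, arXiv:2607.05286.

\bibitem[RS01]{RS01} R.~Rosenfelder and A.W.~Schreiber, On the best quadratic approximation in Feynman's path integral treatment of the polaron, \emph{Phys. Lett. A} {\bf284} (2001).

\bibitem[Sa80]{Sa80} M.~Saitoh, Theory of a polaron at finite temperatures, \emph{J. Phys. Soc. Japan} {\bf49} (1980).

\bibitem[Se24]{Se24} M.~Sellke, Almost quartic lower bound for the Fr\"ohlich polaron's effective mass via Gaussian domination, \emph{Duke Math. J.} {\bf173} (2024).

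\bibitem[Sm91]{Sm91} M.A.~Smondyrev, Optical polaron in $N$-dimensional space, \emph{Physica A} {\bf171} (1991).

\bibitem[S87]{S87} H.~Spohn, Effective mass of the polaron: a functional integral approach, \emph{Ann. Physics} {\bf175} (1987).

\bibitem[T78]{T78} D.M.~Topkis, Minimizing a submodular function on a lattice, \emph{Oper. Res.} {\bf26} (1978).

\end{thebibliography}
\end{document}
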